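\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}

\begin{titlepage}
\vspace{1cm}
\begin{center}
{\Large\bf The exact backreaction limit on general trans-Planckian initial conditions of inflation\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{10mm}
\begin{center}
{\large\bf Abstract}
\end{center}
We determine which power spectra of a free massless scalar can come from an initial condition at a fundamental scale $\Lambda$, when the renormalized energy density $\rho$, or the null energy $\rho+p$, must stay below a given bound at all times. The condition is necessary and sufficient. It covers arbitrary quantum states and any expanding flat background, and it keeps all interference terms. The optimal states are squeezed states of minimal uncertainty. The usual particle-counting bound turns out to be neither necessary nor sufficient, and for fast logarithmic oscillations it can be wrong by a factor of two at leading order. If the stress tensor is conserved, the occupation number of a new mode must be $H^2/4\Lambda^2$. This gives exact de Sitter solutions whose spectra are corrected at order $H/\Lambda$.
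\vfill
\end{titlepage}
\newpage

Inflation stretches microscopic fluctuations to cosmological size, so the observed spectrum may remember physics at very short distances \cite{MB}. A simple way to describe this memory is to assign a state to each mode when its physical momentum equals a fundamental scale $\Lambda$. One would then like to know which spectra can be obtained without spoiling the expansion. Three lines of work bear on this question.

The first is to choose a state and compute its spectrum. Danielsson \cite{Dan} chose the instantaneous vacuum and found a correction of order $H/\Lambda$. Other vacua give other powers of $H/\Lambda$ \cite{BGV,MB2}. Ke \cite{Ke} used a coherent state with $N_k$ particles and found a further correction proportional to $N_k$, but left $N_k$ undetermined. Coherent, mixed and more general states were later studied in \cite{Kundu,AHTL}.

The second is to limit the state by its backreaction. The standard method treats the excitations as radiation with occupation number $|\beta_k|^2$, and gives $\Lambda^4|\beta_k|^2\lesssim\epsilon M_p^2H^2$ \cite{Tanaka,GSSS,HT}. It is still the method in use \cite{recent}. The energy supplied by new modes has been computed in the same approximation \cite{KS,Dan2,BM}. The stress tensor also contains interference terms linear in $\beta_k$, whose importance has been debated \cite{Porrati,GSSS}. Its renormalization in general homogeneous states is treated in \cite{AMM}.

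The third is to study time averages of the energy. These are bounded from below \cite{Fewster}, and for a given averaging function the minimum is reached in Olbermann's state of low energy \cite{Olb,BN}. This singles out preferred states. It does not say whether a given spectrum is compatible with a bound that holds at every instant.

In this paper we answer that question exactly, for a free massless scalar. We refine the minimization of \cite{Olb} by holding the spectrum fixed, which gives one inequality for each time average. We then prove that these inequalities together are also sufficient. An exact energy balance for the new modes determines the number $N_k$ of \cite{Ke}. Finally we evaluate the limit in de Sitter space, for scale invariant and for oscillating spectra.

\bigskip

Consider the metric $ds^2=a(\eta)^2(-d\eta^2+d{\bf x}^2)$ during a finite interval $t_i\le t\le t_f$ of cosmic time. We assume only that $a$ is twice continuously differentiable and that $H=\dot a/a>0$, and we write $\epsilon=-\dot H/H^2$. The modes of a massless minimally coupled scalar obey
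\begin{equation}
(a^2\phi_{\bf k}')'+k^2a^2\phi_{\bf k}=0 ,\label{eom}
\end{equation}
where a prime is $d/d\eta$. A mode enters the theory at the time $t_k$ when $k=a\Lambda$. For $k\le a_i\Lambda$ we put $t_k=t_i$, so initial data on a surface of fixed time are included.

The state may be mixed, non-Gaussian, inhomogeneous or entangled between modes. Brackets will include an average over volume and over the direction of ${\bf k}$. We assume that the averaged second moments are functions of $k$, as is implicit in speaking of a power spectrum. The energy density and pressure are
\begin{align}
\rho&=\int_0^{a\Lambda}\frac{k^2dk}{2\pi^2}\,\frac{\langle|\phi_{\bf k}'|^2+k^2|\phi_{\bf k}|^2\rangle}{2a^2}-\rho_c ,\nonumber\\
p&=\int_0^{a\Lambda}\frac{k^2dk}{2\pi^2}\,\frac{\langle|\phi_{\bf k}'|^2-\frac13k^2|\phi_{\bf k}|^2\rangle}{2a^2}-p_c .\label{stress}
\end{align}
We use the adiabatic subtraction \cite{PF} through second order. For one mode it removes $k/2+a^2H^2/4k$ from $a^4\rho$, and $k/6+(2\epsilon-1)a^2H^2/12k$ from $a^4p$. Thus
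\begin{equation}
\rho_c=\frac{\Lambda^4+\Lambda^2H^2}{16\pi^2},\qquad
p_c=\frac{\Lambda^4+(2\epsilon-1)\Lambda^2H^2}{48\pi^2}.\label{ct}
\end{equation}
In de Sitter space this is exactly the subtraction of the Bunch--Davies vacuum.

We limit the backreaction by requiring
\begin{equation}
T(t)\equiv\rho+\sigma p\le B(t)\qquad\mbox{for all } t\in[t_i,t_f],\label{budget}
\end{equation}
where $\sigma=0$ or $1$ and $B$ is any continuous function. We write $T_c=\rho_c+\sigma p_c$. Another state-independent subtraction would only shift $B$. For the spectrum $P(k)=k^3\langle|\phi_{\bf k}(t_f)|^2\rangle/2\pi^2$ we require
\begin{equation}
P_-(k)\le P(k)\le P_+(k),\qquad 0<k\le a_f\Lambda .\label{band}
\end{equation}
Here $0\le P_-\le P_+\le\infty$ are measurable, with $P_-<\infty$ and $P_+>0$. Equal limits prescribe the spectrum, while the limits $0$ and $\infty$ leave a mode free. Observational error bars lie between these cases.

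We first describe all possible states. Let $\hat\phi$ and $\hat\Pi$ be the values of $\phi_{\bf k}$ and $a^2\phi_{\bf k}'$ at $t_f$, and write
\begin{equation}
\langle\hat\phi^\dagger\hat\phi\rangle=u^2,\qquad
\re\langle\hat\phi^\dagger\hat\Pi\rangle=uy,\qquad
\langle\hat\Pi^\dagger\hat\Pi\rangle=y^2+v^2 ,
\end{equation}
with $u,v\ge0$. After averaging over $\pm{\bf k}$, the canonical commutator gives $\im\langle\hat\phi^\dagger\hat\Pi\rangle=1/2$. The Hermitian matrix of second moments is positive, so
\begin{equation}
uv\ge\tfrac12 .\label{unc}
\end{equation}
Conversely, any functions $u(k)>0$ and $y(k)$ are realized, with $v=1/2u$, by the wave function
\begin{equation}
\Psi\propto\exp\Big[-\sum_{\bf k}\Big(\frac1{4u^2}-\frac{iy}{2u}\Big)|\phi_{\bf k}|^2\Big].\label{gauss}
\end{equation}
This is a homogeneous and isotropic squeezed state, which saturates the Schr\"odinger--Robertson uncertainty relation. Evolving each mode back to $t_k$ turns it into an initial condition.

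Let $f$ and $g$ be the real solutions of (\ref{eom}) with $(f,a^2f')=(1,0)$ and $(g,a^2g')=(0,1)$ at $t_f$, so that $\phi_{\bf k}=f\hat\phi+g\hat\Pi$. On real solutions define the positive form
\begin{equation}
(h_1,h_2)_t=\frac{(1+\sigma)h_1'h_2'+(1-\sigma/3)k^2h_1h_2}{2a^2}.
\end{equation}
Then every state has
\begin{equation}
T+T_c=\int_0^{a\Lambda}\frac{k^2dk}{2\pi^2}\,E_k(t),\qquad
E_k(t)=\|uf+yg\|_t^2+v^2\|g\|_t^2 .\label{E}
\end{equation}
Any solution obeys $(h'^2+k^2h^2)'=-4aHh'^2$. Therefore $h'^2+k^2h^2$ changes by a factor of at most $(a_f/a_i)^4$, and there is a constant $\lambda$, independent of $k$, $t$ and the state, such that
\begin{equation}
\lambda^{-1}E_k(t_f)\le E_k(t)\le\lambda E_k(t_f).\label{equiv}
\end{equation}

Now let $w$ be any probability measure on $[t_i,t_f]$. We average the form over the times at which the mode is present,
\begin{equation}
G_{h_1h_2}=\int_{[t_k,t_f]}dw(t)\,(h_1,h_2)_t ,
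\end{equation}
and define
\begin{equation}
D_w(k)=\sqrt{G_{ff}G_{gg}-G_{fg}^2},\qquad
P_w(k)=\frac{k^3G_{gg}}{4\pi^2D_w}.\label{DP}
\end{equation}
These depend only on the background, $\sigma$ and $w$. If $w([t_k,t_f])=0$, the mode contributes nothing below. Otherwise $D_w>0$, and completing the square and using (\ref{unc}) gives
\begin{equation}
\int_{[t_k,t_f]}\!dw\,E_k
=G_{gg}\Big(y+\frac{G_{fg}}{G_{gg}}u\Big)^2+\frac{D_w^2u^2}{G_{gg}}+G_{gg}v^2
\ \ge\ D_w\cosh\ln\frac{P}{P_w}.\label{mode}
\end{equation}
Equality holds for $y=-uG_{fg}/G_{gg}$ and $v=1/2u$. For $\sigma=0$, minimizing also over $P$ gives the state of low energy of \cite{Olb,BN}, whose spectrum is $P_w$.

Let $d_w(k)$ be the distance from $\ln P_w(k)$ to the interval $[\ln P_-(k),\ln P_+(k)]$. Averaging (\ref{budget}) with $w$ and using (\ref{mode}), we get
\begin{equation}
\boxed{\ \int_0^{a_f\Lambda}\frac{k^2dk}{2\pi^2}\,D_w(k)\cosh d_w(k)\ \le\ \int dw\,(B+T_c)\ }\label{crit}
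\end{equation}
for every $w$.

Each of these inequalities is saturated by its own state, so it is not obvious that one state can obey (\ref{budget}) at all times. Suppose that (\ref{crit}) holds for every $w$. We construct such a state in three steps.

First, consider the Hilbert space of real functions $\xi=(u,y,v)$ of $k$ with norm
\begin{equation}
|\xi|^2=\int_0^{a_f\Lambda}\frac{k^2dk}{2\pi^2}\,E_k(t_f).
\end{equation}
Let $K$ be the set of those $\xi$ which obey $u,v>0$, (\ref{unc}) and (\ref{band}) almost everywhere. The region $uv\ge1/2$ of the positive quadrant is closed and convex, and (\ref{band}) confines $u$ to an interval. So $K$ is closed and convex. It is not empty: for $w$ concentrated at $t_f$, (\ref{crit}) says that the mode-by-mode minimizer $\xi_0$ of (\ref{mode}), subject to (\ref{band}), has finite norm. By (\ref{equiv}) and dominated convergence, $T$ is continuous in $t$ for each $\xi\in K$. By (\ref{E}) and (\ref{equiv}), the function
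\begin{equation}
F(\xi,w)=\int dw\,(T-B)
\end{equation}
is convex and continuous in $\xi$. It is affine and weak-$*$ continuous in $w$, and the probability measures on $[t_i,t_f]$ form a weak-$*$ compact convex set.

Second, we minimize $F$ at fixed $w$. For each mode with $w([t_k,t_f])>0$, take the allowed value of $P$ nearest to $P_w$, and take $y$ and $v$ which give equality in (\ref{mode}). For the other modes keep $\xi_0$. Call the result $\xi_w$. Its value of $\int dw\,E_k$ does not exceed that of $\xi_0$ for any $k$, so (\ref{equiv}) gives $|\xi_w|\le\lambda|\xi_0|$. Hence $\xi_w\in K$, and $\min_\xi F(\xi,w)$ equals the left side of (\ref{crit}) minus the right side. By assumption it is not positive.

Third, we use the minimax theorem \cite{Sion}. It states that $\inf_\xi\max_wF=\max_w\inf_\xi F$ if $F$ is convex and continuous in $\xi$ on a convex set, and concave and continuous in $w$ on a compact convex set. Since $\max_wF=\max_t(T-B)$, we obtain
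\begin{equation}
\inf_{\xi\in K}\ \max_t\,(T-B)=\max_w\ \min_{\xi\in K}F(\xi,w)\le0 .\label{minimax}
\end{equation}
The function $\max_t(T-B)$ is convex and lower semicontinuous in $\xi$. Taking $t=t_f$ shows that it is at least $|\xi|^2$ minus a constant. It therefore attains its infimum on the closed convex set $K$. Lowering $v$ to $1/2u$ leaves $P$ unchanged and does not increase $T$ at any time, so the minimizer can be taken of the form (\ref{gauss}). We have proved our main result.

\medskip
\emph{There is an initial state which obeys the backreaction bound (\ref{budget}) and has a spectrum in the range (\ref{band}) if and only if (\ref{crit}) holds for every probability measure $w$. When such a state exists, it can be chosen pure, Gaussian, homogeneous, isotropic and of minimal uncertainty.}
\medskip

The Einstein equations supply natural choices of $B$. Let $\rho_m$ and $p_m$ describe everything else in the universe, including the inflaton, and let $M_p$ be the reduced Planck mass. Then
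\begin{equation}
3M_p^2H^2=\rho+\rho_m,\qquad 2\epsilon M_p^2H^2=\rho+p+\rho_m+p_m .\label{fried}
\end{equation}
With $\sigma=1$ and $B=2\epsilon M_p^2H^2$, the criterion is exactly the condition for a given expansion history and spectrum to be compatible with (\ref{fried}) and $\rho_m+p_m\ge0$. With $\sigma=0$ and $B=3M_p^2H^2$ it is the condition for $\rho_m\ge0$. To impose both, one takes $w$ on two copies of the time interval, and the proof is unchanged. No slow-roll approximation is involved.

\bigskip

Let us now connect this with the occupation number of \cite{Ke}. Put $\mu=a\phi$ and $\pi=a\phi'$, and let $a_{\bf k}=\sqrt{k/2}\,\mu_{\bf k}+i\pi_{\bf k}/\sqrt{2k}$ be the instantaneous oscillator. Let $N_k=\langle a_{\bf k}^\dagger a_{\bf k}\rangle$ at $t_k$. The energy of the mode at that time is $k(N_k+\frac12)/a^4$. Its minimum $k/2a^4$ is reached in Danielsson's vacuum, whose spectrum on the given background we call $P_D$. Taking $\sigma=0$ and $w$ concentrated at $t_k$ in (\ref{mode}) gives
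\begin{equation}
\cosh\ln\frac{P}{P_D}\le1+2N_k .\label{N}
\end{equation}
Every $P$ in this range occurs in a pure state with exactly this $N_k$. Indeed, at fixed $u$ and $v=1/2u$, varying $y$ in (\ref{mode}) produces every energy above the minimum.

Each mode in (\ref{stress}) separately obeys the continuity equation, by (\ref{eom}). So in the combination $\dot\rho+3H(\rho+p)$ the integrals contribute only through their moving upper limit, which gives $H\Lambda^4(N_k+\frac12)/2\pi^2$. For the subtraction terms, (\ref{ct}) gives
\begin{equation}
\dot\rho_c+3H(\rho_c+p_c)=\frac{H\Lambda^4}{4\pi^2}+\frac{H^3\Lambda^2}{8\pi^2},
\end{equation}
in which $\epsilon$ has cancelled. Hence, in any state and for almost every $t$,
\begin{equation}
Q\equiv\dot\rho+3H(\rho+p)=\frac{H\Lambda^4}{2\pi^2}\Big(N_k-\frac{H^2}{4\Lambda^2}\Big),\qquad k=a\Lambda .\label{Q}
\end{equation}
This is the exact form of the source term considered in \cite{KS,Dan2,BM}. Conserved counterterms, such as a change of Newton's constant, do not affect it.

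The equations (\ref{fried}) imply $\dot\rho_m+3H(\rho_m+p_m)=-Q$. If $\rho_m+p_m\ge0$, then $Q\le-\dot\rho_m$. Using $H\,dt=dk/k$ and (\ref{N}), we find for the modes created between $t_1$ and $t_2$
\begin{equation}
\int_{a_1\Lambda}^{a_2\Lambda}\frac{dk}{k}\Big[\cosh\ln\frac{P}{P_D}-1-\frac{H(t_k)^2}{2\Lambda^2}\Big]
\le\frac{4\pi^2}{\Lambda^4}\big[\rho_m(t_1)-\rho_m(t_2)\big].\label{sum}
\end{equation}
If the remaining matter is separately conserved, then $Q=0$, and we get
\begin{equation}
N_k=\frac{H(t_k)^2}{4\Lambda^2},\qquad
\Big|\ln\frac{P}{P_D}\Big|\le2\,{\rm arsinh}\frac{H(t_k)}{2\Lambda}<\frac{H(t_k)}{\Lambda}.\label{cons}
\end{equation}
Conversely, every spectrum of the created modes in this range comes from a state with a conserved stress tensor. Unlike the standard bound, (\ref{cons}) does not contain $M_p$.

\bigskip

We next evaluate the limit in de Sitter space, $a=-1/H\eta$, with a constant $B$ imposed at all times and the spectrum taken at $\eta\to0$. Put $x=-k\eta$, $X=\Lambda/H$ and $\tau=\ln(aH)$, so that $k=xe^\tau$. Expand the field in the Bunch--Davies modes $H(1-ix)e^{ix}/\sqrt{2k^3}$ with oscillators $b_{\bf k}$. Let $n=\langle b_{\bf k}^\dagger b_{\bf k}\rangle$ and $m=\langle b_{\bf k}b_{-{\bf k}}\rangle$. Then
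\begin{equation}
R\equiv\frac{P}{(H/2\pi)^2}=1+2n+2\re m ,
\end{equation}
and (\ref{unc}) becomes $(2n+1)^2-4|m|^2\ge1$. Substitution in (\ref{stress}) gives
\begin{equation}
T(\tau)=\frac{H^4}{4\pi^2}\int_0^Xdx\,\big[n\,c_\sigma(x)+\re\big(m\,j_\sigma(x)\big)\big],\label{TdS}
\end{equation}
where $n$ and $m$ are evaluated at $k=xe^\tau$, and
\begin{align}
c_0&=2x^3+x, & j_0&=(x-2ix^2)e^{2ix},\nonumber\\
c_1&=\tfrac23(4x^3+x), & j_1&=\tfrac23(2x^3+x-2ix^2)e^{2ix}.
\end{align}
In both cases $c_\sigma>|j_\sigma|$ for $x>0$. The integrals $C_\sigma$ and $J_\sigma$ of these functions from $0$ to $X$ are
\begin{align}
C_0&=\tfrac12X^2(X^2+1), & J_0&=\big(\tfrac34-\tfrac32iX-X^2\big)e^{2iX}-\tfrac34,\nonumber\\
C_1&=\tfrac13X^2(2X^2+1), & J_1&=\tfrac13X^2(1-2iX)e^{2iX},\label{CJ}
\end{align}
and $T_c=H^4C_\sigma/8\pi^2$.

Take a continuous periodic weight $w(\tau)\ge0$ with mean one, and define
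\begin{equation}
C_w(k)=\int_0^Xdx\,c_\sigma(x)\,w\Big(\ln\frac kx\Big),\qquad
J_w(k)=\int_0^Xdx\,j_\sigma(x)\,w\Big(\ln\frac kx\Big).
\end{equation}
Put $\Delta_w=(C_w^2-|J_w|^2)^{1/2}$ and $R_w=(C_w-\re J_w)/\Delta_w$. Minimizing over $\im m$ at fixed $R$, as in (\ref{mode}), gives
\begin{equation}
(2n+1)C_w+2\re(mJ_w)\ge\Delta_w\cosh\ln\frac{R}{R_w}.\label{modedS}
\end{equation}
Now integrate $w(T+T_c)$ over $L$ e-folds. Every mode contributes positively, so we may keep only those created in the first $L-\ell$ e-folds. Each of them is followed at least from $x=X$ to $x=Xe^{-\ell}$. The omitted part of its quadratic form is a fraction of the whole which tends to zero uniformly as $\ell\to\infty$, because $C_w-|J_w|$ is positive, continuous and periodic in $\ln k$. Dividing by $L$, and letting first $L$ and then $\ell$ tend to infinity, we get
\begin{equation}
\overline{\Delta_w\cosh\ln(R/R_w)}\le C_\sigma+\frac{8\pi^2B}{H^4}.\label{mean}
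\end{equation}
The bar is the upper limit of the average over long intervals of $\ln k$.

Consider first $w=1$ and $\sigma=1$. Then $\Delta_w=2X^4/3$, and
\begin{equation}
R_w=1-\frac{\sin2X}{X}+\frac{\sin^2X}{X^2},
\end{equation}
which is Danielsson's spectrum. His vacuum is therefore the state of least mean null energy, as (\ref{Q}) also shows. The bound reads
\begin{equation}
\overline{\cosh\ln\frac{P}{P_D}}\le1+\frac{H^2}{2\Lambda^2}+\frac{12\pi^2B}{\Lambda^4}.\label{null}
\end{equation}
For $\sigma=0$ we find instead $R_w=1+2X^{-2}\cos2X+O(X^{-3})$. For a scale invariant spectrum, the state which saturates (\ref{modedS}) has constant $n$ and $m$, and so constant $T$. In that case the single inequality (\ref{mean}) with $w=1$ is also sufficient.

At $B=0$ the allowed scale invariant spectra are therefore those with $|\ln(R/R_w)|\le{\rm artanh}(|J_\sigma|/C_\sigma)$. For $H\ll\Lambda$ this becomes, at leading order,
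\begin{align}
\rho+p\le0:&\qquad\Big|\ln R+\frac H\Lambda\sin\frac{2\Lambda}{H}\Big|\le\frac H\Lambda ,\nonumber\\
\rho\le0:&\qquad\Big|\ln R-\frac{2H^2}{\Lambda^2}\cos\frac{2\Lambda}{H}\Big|\le\frac{2H^2}{\Lambda^2}.\label{zero}
\end{align}

Our second example is the logarithmic oscillation used in searches for trans-Planckian signals,
\begin{equation}
R=1+\delta\cos\theta,\qquad\theta=\omega\ln k .
\end{equation}
Here a constant weight is not enough. We take $\sigma=1$ and $\omega=2\gamma X$ with $0<\gamma<1$ fixed, and let $X\to\infty$ with
\begin{equation}
X^{-1}\ll\delta\ll X^{-1/2}.\label{regime}
\end{equation}
Let $\hat C(\nu)$ and $\hat J(\nu)$ be the integrals of $c_1x^{i\nu}$ and $j_1x^{i\nu}$ from $0$ to $X$. Direct integration gives $\hat C(\pm\omega)=O(X^3)$. The phase $2x+\omega\ln x$ has a monotone derivative larger than $2$, so an integration by parts gives $\hat J(\omega)=O(X^3)$. The phase $2x-\omega\ln x$ is stationary at the interior point $x=\omega/2$, so
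\begin{equation}
|\hat J(-\omega)|=\frac{\omega^3}{6}\sqrt{\frac{\pi\omega}{2}}+O(X^3),\label{res}
\end{equation}
which is of order $X^{7/2}$.

For an upper bound on the least possible $B$, take
\begin{equation}
n=\frac{\delta^2}{4R},\qquad m=\frac\delta2e^{i\theta}-n .
\end{equation}
This state has the required spectrum, and it is pure because $|m|^2=n(n+1)$. Its term linear in $\delta$ involves only $\hat J(\omega)$. From (\ref{TdS}), uniformly in time,
\begin{equation}
T=\frac{H^4}{4\pi^2}\Big[\frac{\delta^2C_1}{4}+O(\delta X^3)+O(\delta^3X^4)\Big]
=\frac{H^4C_1\delta^2}{16\pi^2}\,(1+o(1)).\label{upper}
\end{equation}

For a lower bound, take $w=1+\kappa\cos(\omega\tau+\psi)$ with $\kappa e^{i\psi}\hat J(-\omega)=2\delta C_1$. By (\ref{regime}) and (\ref{res}), $\kappa\to0$, so $w$ is positive. Then $\overline{C_w}=C_1$, $C_w=C_1+O(X^3)$, and
\begin{equation}
J_w=J_1+\frac\kappa2\Big[e^{i(\theta+\psi)}\hat J(-\omega)+e^{-i(\theta+\psi)}\hat J(\omega)\Big]
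=\delta\,C_1e^{i\theta}+O(X^3).
\end{equation}
With $z=J_w/C_w=\delta e^{i\theta}+O(1/X)$, we have
\begin{align}
\Delta_w\cosh\ln\frac R{R_w}-C_w
&=\frac{C_w}{2}\Big[\frac{(R-1)^2}{R}+\Big(R-\frac1R\Big)\re z-\frac{R(\im z)^2}{1-\re z}\Big]\nonumber\\
&=\frac{C_1\delta^2}{2}\big[3\cos^2\theta-\sin^2\theta+o(1)\big].
\end{align}
The average is $\frac12C_1\delta^2(1+o(1))$, so the lower bound from (\ref{mean}) agrees with (\ref{upper}). The least peak null energy over all states with this spectrum is therefore
\begin{equation}
B_{\min}=\frac{\delta^2\Lambda^4}{24\pi^2}\,(1+o(1)).\label{osc}
\end{equation}

\bigskip

These results call for four comments. First, they settle the amplitude left open in \cite{Ke}, provided that the field exchanges no energy with other matter. By (\ref{cons}), $N_k=H^2/4\Lambda^2$. The value $N_k=H/2\Lambda$ suggested there needs a supply $Q\simeq H^2\Lambda^3/4\pi^2$. Coherent states are also far from the best choice. If $\phi_{\bf k}(t_f)=h\,a_{\bf k}+h^*a_{-{\bf k}}^\dagger$, a coherent state with eigenvalues $\alpha_{\bf k}$ has $\langle|\phi_{\bf k}|^2\rangle=|h|^2+|h\alpha_{\bf k}+h^*\alpha^*_{-{\bf k}}|^2$, so $1\le P/P_D\le1+4N_k$. For small $N_k$, the squeezed states which saturate (\ref{N}) change the spectrum by $\pm2\sqrt{N_k}$ at the same energy.

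Second, a correction of order $H/\Lambda$ need not disturb the expansion at all. In de Sitter space the scale invariant pure states with $N_k=H^2/4\Lambda^2$ form a circle, labelled by the squeezing phase, which passes through the Bunch--Davies vacuum. All of them have constant $\rho$ by (\ref{TdS}), and hence $p=-\rho$ by (\ref{Q}). Together with a cosmological constant they solve (\ref{fried}) exactly, and their spectra fill the first interval in (\ref{zero}). An approximate vacuum equation of state was obtained in \cite{BM} from a modified dispersion relation. Here it is exact and comes from the interference terms. Our condition $Q=0$ fixes only the energy of a new mode. Fixing its pressure as well, as in the instantaneous vacuum of \cite{ANA}, would select the Bunch--Davies point.

Third, particle counting is neither necessary nor sufficient. It replaces $\rho+p$ by $\Lambda^4n/6\pi^2$, with $n\ge(R-1)^2/4R$. For a constant $R=1+\delta$ with $\delta=O(H/\Lambda)$ it asks for $B\ge\Lambda^4\delta^2/24\pi^2$, while (\ref{null}) gives at leading order
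\begin{equation}
B_{\min}=\frac{\Lambda^4}{24\pi^2}\Big[\Big(\delta+\frac H\Lambda\sin\frac{2\Lambda}H\Big)^2-\frac{H^2}{\Lambda^2}\Big].
\end{equation}
This can be larger or smaller than the estimate. Danielsson's vacuum has exactly $\rho+p=-H^2\Lambda^2/24\pi^2$. The radiation description used in \cite{Dan2} assigns to this state the same magnitude with the opposite sign.

The discrepancy is not confined to $\delta\sim H/\Lambda$. For the oscillating spectrum, particle counting gives $\delta^2\Lambda^4/48\pi^2$, which is half of (\ref{osc}). The state with the fewest particles has $m\simeq\frac\delta2\cos\theta$, and its component $e^{-i\theta}$ produces a large resonant pressure through (\ref{res}). Removing this component while keeping the spectrum doubles the number of particles.

Fourth, our results concern the model (\ref{eom})--(\ref{ct}), a free field with a sharp cutoff. We have not included interactions or the mixing of inflaton and metric perturbations. Any additional stress due to the new physics is counted in $\rho_m$ and $p_m$, and the conclusions drawn from (\ref{fried}) depend on the conditions stated for these. The criterion (\ref{crit}) itself needs no assumption about them. It decides whether a suitable state exists, and not whether a particular high energy theory prepares it.

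To conclude, we have found the necessary and sufficient condition for a power spectrum to arise from a trans-Planckian initial state of bounded backreaction. The condition involves only two solutions of the mode equation and an average over time, and squeezed states of minimal uncertainty reach everything that it allows. In de Sitter space the scale invariant corrections available without positive null energy are of order $H/\Lambda$, and those available without positive energy density are of order $H^2/\Lambda^2$. A larger signal must be paid for by other matter, in an amount bounded from below by (\ref{sum}).

\end{document}
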